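\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\0}{\mathcal O}
\newcommand{\g}{\mathfrak g}
\newcommand{\cg}{\mathfrak c}
\newcommand{\sg}{\mathfrak s}
\newcommand{\SG}{\mathfrak S}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\Se}{\mathcal S_e}
\newcommand{\SOe}{\mathcal S_{\0,e}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Minimal special degenerations and ranks of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Juteau, Levy and Sommers classified the Slodowy slices between adjacent special nilpotent orbits of a simple Lie algebra. This paper gives a simpler proof of their classification, starting from the same earlier results. It rests on two elementary lemmas about the powers of an element of a slice, acting in a representation. In the classical types they identify each slice of dimension at least four with a variety of matrix polynomials of degree at most two. In the exceptional types they settle all but three of the non-minimal degenerations by a comparison of weighted Dynkin diagrams. They also settle two of those three, and the last was already known.
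\end{abstract}

\maketitle

\section{Introduction}

\subsection{Minimal degenerations}
Let $\g$ be a complex simple Lie algebra with adjoint group $G$. For nilpotent orbits we write $\0'<\0$ when $\0'$ lies in the boundary of $\0$. The pair $(\0,\0')$ is then a \emph{degeneration}, and it is \emph{minimal} if the two orbits are adjacent. Take $e\in\0'$, complete it to an $\mathfrak{sl}_2$-triple $\{e,h,f\}$ spanning a subalgebra $\sg$, and put
\[
\Se=e+\g^f,\qquad \SOe=\Se\cap\overline\0 .
\]
The \emph{slice} $\SOe$ describes the singularity of $\overline\0$ along $\0'$.

As usual, $a_n,b_n,\dots$ are the closures of the minimal nilpotent orbits, and $b_n^{sp},c_n^{sp},f_4^{sp},g_2^{sp}$ are the closures of the minimal nonzero special orbits. In the simply-laced types the minimal orbit is itself special. Three finite quotients will also occur. In $a_2/\SG_2$ the group acts by an outer involution. In $d_{n+1}/V_4$ it changes the signs of the last two orthonormal coordinates of $\C^{2n+2}$. The action defining $d_4/\SG_4$ is that of \cite[\S4]{FJLS23}.

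The slices of minimal degenerations were found by Kraft and Procesi in the classical types, and by Fu, Juteau, Levy and Sommers in the exceptional types. The latter authors also treated one non-minimal degeneration in $F_4$. Like \cite{JLS}, we take this work as our starting point, in the following form.

\begin{theorem}\label{known}
\leavevmode
\begin{enumerate}
\item[(a)] \textup{(\cite{KP81}, \cite{KP82}, \cite{Li}, \cite[Theorem 1.2 and \S5]{FJLS17})} If $\dim\SOe=2$, then the irreducible components of $\SOe$ are isomorphic to one another, and each has normalization $\C^2/\Gamma$ with $\Gamma\subset\mathrm{SL}_2(\C)$ finite. The group $\Gamma$ can be trivial only when both orbits are non-special.
\item[(b)] \textup{(\cite[Theorem 1.2 and the graphs]{FJLS17}, \cite{FJLS23})} Let $\g$ be exceptional and let $(\0,\0')$ be a minimal degeneration of special orbits with $\dim\SOe\geq4$. Then all components of $\SOe$ are isomorphic to the minimal orbit closure of one simply-laced simple Lie algebra, except for $(A_4{+}A_1,A_3{+}A_2{+}A_1)$ in $E_7$, where the slice is $a_2/\SG_2$.
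\item[(c)] \textup{(\cite[Theorem 4.11]{FJLS23})} The slice of $(F_4(a_3),A_2)$ in $F_4$ is $d_4/\SG_4$.
\end{enumerate}
\end{theorem}

\subsection{Minimal special degenerations}
A degeneration is \emph{minimal special} if its two orbits are special and are adjacent among the special orbits. Our aim is to reprove the main result of Juteau, Levy and Sommers \cite[\S1.3]{JLS}.

\begin{theorem}\label{main}
For a minimal special degeneration $(\0,\0')$ in a simple Lie algebra:
\begin{itemize}
\item any two irreducible components of $\SOe$ are isomorphic;
\item when $\dim\SOe=2$, each component has normalization $\C^2/\Gamma$, for a finite subgroup $\Gamma\neq1$ of $\mathrm{SL}_2(\C)$;
\item when $\dim\SOe\geq4$, each component is isomorphic to the minimal special orbit closure of a simple Lie algebra, or to one of $a_2/\SG_2$, $d_{n+1}/V_4$, $d_4/\SG_4$.
\end{itemize}
\end{theorem}

We also recover the case-by-case answer. For types $B$, $C$, $D$ put
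\[
(\epsilon,\epsilon')=(0,1),\quad(1,0),\quad(0,0)
\]
respectively, and read all congruences modulo $2$. The partition $\lambda$ of $\0$ arises from the partition $\mu$ of $\0'$ by changing some consecutive parts, beginning in row $l+1$. The possible changes are listed in Tables \ref{T1} and \ref{T2}, under the names they carry in \cite{JLS}. Those of Table \ref{T1} are the degenerations of codimension two in \cite[Table I]{KP82}. The exceptional types are described in \S\ref{exceptional}.

\begin{table}[ht]
\caption{Codimension two. Here $s\equiv\epsilon$, and $p\geq q$ are both $\not\equiv\epsilon$.}\label{T1}
\begin{tabular}{|c|c|c|c|}
\hline
Name & $l$ & parts of $\mu$ & parts of $\lambda$\\
\hline
$\mathsf a$ & $\equiv\epsilon'$ & $[s,s]$ & $[s{+}1,s{-}1]$\\
$\mathsf b$ & any & $[p,q]$ & $[p{+}2,q{-}2]$\\
$\mathsf c$ & $\not\equiv\epsilon'$ & $[p,q,q]$ & $[p{+}2,q{-}1,q{-}1]$\\
$\mathsf d$ & $\equiv\epsilon'$ & $[p,p,q]$ & $[p{+}1,p{+}1,q{-}2]$\\
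$\mathsf e$ & $\equiv\epsilon'$ & $[p,p,q,q]$ & $[p{+}1,p{+}1,q{-}1,q{-}1]$\\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Codimension at least four. The parts replaced are all $N$ parts of $\mu$ equal to $s$.}\label{T2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Name & $l$ & $s$ & $N$ & parts of $\lambda$ & $\SOe$\\
\hline
$\mathsf g_{sp}$ & $\equiv\epsilon'$ & $\equiv\epsilon$ & $2n\geq4$ & $[(s{+}1)^2,s^{N-4},(s{-}1)^2]$ & $c_n^{sp}$\\
$\mathsf h$ & $\equiv\epsilon'$ & $\not\equiv\epsilon$ & $2n\geq6$ & $[(s{+}1)^2,s^{N-4},(s{-}1)^2]$ & $d_n$\\
$\mathsf f^1_{sp}$ & $\not\equiv\epsilon'$ & $\not\equiv\epsilon$ & $2n{+}1\geq5$ & $[s{+}2,s^{N-3},(s{-}1)^2]$ & $b_n^{sp}$\\
$\mathsf f^2_{sp}$ & $\equiv\epsilon'$ & $\not\equiv\epsilon$ & $2n{+}1\geq5$ & $[(s{+}1)^2,s^{N-3},s{-}2]$ & $b_n^{sp}$\\
$\mathsf h_{sp}$ & $\not\equiv\epsilon'$ & $\not\equiv\epsilon$ & $2n\geq4$ & $[s{+}2,s^{N-2},s{-}2]$ & $d_{n+1}/V_4$\\
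\hline
\end{tabular}
\end{table}

The paper \cite{JLS} goes on to study the action of the component group, Lusztig--Spaltenstein duality, and a conjecture of Lusztig. Those results build on the classification, and we do not treat them.

\subsection{The method}
In \cite{JLS} a slice is identified from below. One constructs a subvariety of the correct dimension, and then needs to know that $\overline\0$ has no other branch at $e$. In the classical types this takes three separate constructions, together with normality results of Kraft and Procesi. In the exceptional types it takes the module tables of \cite{LT}, a computation in GAP, and branch numbers that come from Green functions.

We bound the slice from above instead, using the ranks of the powers of its elements. Lemma \ref{rank} says that if $x\in\Se$ and $\rk x^b\leq\rk e^b$ in some representation, then $x$ agrees with $e$ on every irreducible $\sg$-submodule of dimension $b$. Lemma \ref{coordinates} says that certain matrix entries of the powers of $x$ are triangular coordinates. These two facts replace all the ingredients just listed. Apart from Theorem \ref{known}, we use only standard facts on slices and partitions and the standard tables of nilpotent orbits. Equality of slices under row removal, and the irreducibility of the slices, come out of the argument.

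The lemmas are proved in \S\ref{lemmas}. Tables \ref{T1} and \ref{T2} are derived in \S\ref{combinatorics}, directly from the dominance order. The classical slices are determined in \S\ref{classical} and the exceptional ones in \S\ref{exceptional}.

\subsection{Related work}
Row and column removal is due to Kraft and Procesi \cite{KP81}, \cite{KP82}. It is known to give isomorphisms of slices; see \cite{Henderson}, \cite{Li} and \cite[\S2.5]{JLS}. The description of type $A$ slices by matrix polynomials is a form of the Mirkovi\'c--Vybornov isomorphism \cite{MV}, whose compatibility with bilinear forms is studied in \cite{LWW}. The series $L(t)$ of \S\ref{polynomials} is a commutative version of the Lax operator of \cite{DKV}. We prove the little that we need of these results.

Slices contained in $e+\g^{\sg}$ are studied in \cite[\S4]{FJLS17} and \cite{AEM}. The argument of \S\ref{combinatorics} imitates Brylawski's description of adjacent partitions \cite{Brylawski}; a description of adjacency by symbols is in \cite{Lusztig}. Two devices are taken from \cite{JLS}: the bordered matrix of \S\ref{hsp}, which comes from \cite[\S2]{FJLS23}, and the passage through the orbit $D_4$ in \S\ref{E8}. We have not seen Lemma \ref{rank} with its positivity proof, or the criterion of Proposition \ref{criterion}, in the literature.

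\section{Background material and two lemmas}\label{lemmas}

\subsection{Notation on slices}
For an $\sg$-module $V$, let $V(j)$ be the $j$-eigenspace of $h$, whose vectors are said to have weight $j$. All modules are finite-dimensional. An element $y$ of $\g^f$, or of $\End(V)^f$, is a sum $\sum_{j\geq0}y_j$, where $y_j$ commutes with $f$ and lowers weights by $j$. Let $C$ be the centralizer of $\sg$ in $G$. Its Lie algebra is $\cg=\g^f\cap\g(0)$.

We recall some facts from \cite[\S7.4]{Slodowy} and \cite[\S2]{FJLS17}. The affine space $\Se$ is transverse to every orbit that it meets, and the action map $G\times\SOe\to\overline\0$ is smooth. Hence $\SOe$ has pure dimension $\dim\0-\dim\0'$. It is stable under $C$ and under the action $t\cdot(e+\sum y_j)=e+\sum t^{j+2}y_j$ of $\C^*$. In particular every irreducible component passes through $e$.

\subsection{Ranks of powers}

\begin{lemma}\label{rank}
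Let $V$ be an $\sg$-module, $U\subset V$ an irreducible submodule of dimension $b$, and $y\in\End(V)^f$. If $\rk(e+y)^b\leq\rk e^b$, then $yU=0$.
\end{lemma}

\begin{proof}
Give $V$ a positive definite Hermitian form for which $e$ and $f$ are adjoint. Suppose that $yU\neq0$, and let $j$ be minimal with $y_jU\neq0$. Let $v$ be a lowest weight vector of $U$, and $u=e^{b-1}v$.

Expand $(e+y)^bv$ into words in $e$ and the $y_i$. The word $e^b$ gives zero. In any other word the rightmost $y_i$ acts on a vector of $U$, so the word gives zero unless $i\geq j$. Therefore $(e+y)^bv$ is the sum of
\[
w=\sum_{p+q=b-1}e^py_je^qv
\]
and terms of smaller weight. For $p+q=b-1$ we have $f^pu=c_pe^qv$ with $c_p>0$. As $f$ commutes with $y_j$,
\[
\langle w,y_ju\rangle=\sum_{p+q=b-1}\langle y_je^qv,\,y_jf^pu\rangle=\sum_{p+q=b-1}c_p\,\|y_je^qv\|^2>0 .
\]
On the other hand $f^by_ju=y_jf^bu=0$, so $y_ju$ is orthogonal to $\im e^b$. Thus $w\notin\im e^b$.

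The highest weight components of the vectors in $\im(e+y)^b$ span a space of dimension $\rk(e+y)^b$. This space contains $w$. It also contains $\im e^b$, because $y$ does not raise weights. So $\rk(e+y)^b>\rk e^b$.
\end{proof}

\subsection{Coordinates on a slice}\label{setup}
Let $V$ be an $\sg$-module whose weights all have the same parity, and let $m$ be the largest weight. Put $M=V(-m)$. The submodule $U=\bigoplus_{q=0}^me^qM$ is an isotypic component of $V$, and we identify $\End(M)$ with $\End_\sg(U)$. Let $\pi\colon V\to M$ be inverse to $e^m$ on $V(m)$ and zero on the other weight spaces. For $x=e+y$ with $y\in\End(V)^f$, define
\[
R_i=\pi\, x^{m+i}|_M\in\End(M).
\]
Then $R_0=1$, and $R_i=0$ for $-m\leq i<0$. The block of $y_{2i}$ that maps $U$ to $U$ commutes with $f$. It therefore equals $f^iY_i$ for a unique $Y_i\in\End(M)$ if $i\leq m$, and it is zero if $i>m$.

\begin{lemma}\label{coordinates}
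For $0\leq i\leq m$ there are a constant $\gamma_i>0$ and a polynomial map $F_i$ such that
\[
R_{i+1}=\gamma_iY_i+F_i(y_0,y_2,\dots,y_{2i-2}).
\]
\end{lemma}

\begin{proof}
Expand $x^{m+i+1}$ into words. Replacing a letter $e$ by $y_{2k}$ lowers the weight of a word by $2k+2$, and a word contributes to $R_{i+1}$ only if the total loss is $2i+2$. So a contributing word either involves only $e$ and the $y_{2k}$ with $k<i$, or equals $e^py_{2i}e^q$ with $p+q=m+i$. The latter word contributes $\pi e^pf^ie^qY_i$. This is a non-negative multiple of $Y_i$, and a positive multiple when $q=m$.
\end{proof}

\section{Combinatorial classification in types $B$, $C$, $D$}\label{combinatorics}

\subsection{Special partitions}
Extend each partition by zeros. Call a part \emph{bad} if it is $\equiv\epsilon$, and \emph{good} otherwise; we put $\lambda_0=\infty$ and regard it as good. Call an integer $k\geq0$ a \emph{cut} if $k\equiv\epsilon'$. A \emph{run} is a maximal interval $(i,j]$ of rows with equal parts. The usual description of special orbits \cite[\S6.3]{CM} says that the ends of each run of bad parts are cuts. Equivalently, a partition $\lambda$ belongs to a special orbit if and only if
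\begin{equation}\label{special}
\text{for each $k\geq0$ that is not a cut, $\lambda_k$ and $\lambda_{k+1}$ are equal or both good.}
\end{equation}
One orbit is smaller than another exactly when its partition is smaller in the dominance order \cite[\S6.2]{CM}.

\subsection{Adjacent special partitions}

\begin{proposition}\label{covers}
If $\mu<\lambda$ are adjacent special partitions, then $\lambda$ arises from $\mu$ as in Table \ref{T1} or Table \ref{T2}.
\end{proposition}

\begin{proof}
Put $D(k)=\sum_{i\leq k}(\lambda_i-\mu_i)\geq0$. We use two properties of $D$.
\begin{enumerate}
\item[(i)] By \eqref{special}, $D$ is even at every cut.
\item[(ii)] If $(i,j]$ is a run of $\mu$, then $D$ is concave on $[i,j]$. So if $D$ is positive anywhere on $[i,j]$, it is positive strictly between $i$ and $j$. For the run of zeros, $D$ vanishes on $[i,\infty)$.
\end{enumerate}
It suffices to find a special $\nu$ of the listed form with $\mu<\nu\leq\lambda$.

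\smallskip
\emph{Case 1: $D$ vanishes at every cut.} Choose $k$ with $D(k)>0$. Then $D(k\pm1)=0$, whence
\[
\mu_{k-1}\geq\lambda_k>\mu_k\geq\mu_{k+1}>\lambda_{k+1}\geq\mu_{k+2}.
\]
By \eqref{special}, $\lambda_k$ and $\lambda_{k+1}$ are good, and $\mu_k\equiv\mu_{k+1}$. Raise $\mu_k$ to the next good integer and lower $\mu_{k+1}$ to the preceding good integer. This gives $\nu$, of type $\mathsf a$ or $\mathsf b$.

\smallskip
\emph{Case 2: $D(k)>0$ at some cut $k$.} Choose such a $k$, with $\mu_k=\mu_{k+1}$ if possible. Let $(i,j]$ be the union of the one or two runs of $\mu$ that contain rows $k$ and $k+1$. By (ii), $j$ is finite and $D\geq1$ strictly between $i$ and $j$. By (i), $D\geq2$ at the cuts in this range. By concavity, $D\geq2$ at the integers between these cuts as well. Define $\nu$ by changing $\mu$ at both ends:
\begin{itemize}
\item if $i$ is a cut, add $1$ to rows $i+1$ and $i+2$; if not, add $2$ to row $i+1$;
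\item if $j$ is a cut, subtract $1$ from rows $j-1$ and $j$; if not, subtract $2$ from row $j$.
\end{itemize}
The first change affects only rows $\leq k$, and the second only rows $>k$. If $i$ is a cut, then $\mu_i>\mu_{i+1}=\mu_{i+2}$. If not, then $\mu_i>\mu_{i+1}$ are both good, so they differ by at least $2$. The same holds at $j$. Hence $\nu$ is a partition satisfying \eqref{special}. Strictly between $i$ and $j$, its partial sums exceed those of $\mu$ by $2$ from the first cut to the last, and by $1$ at the remaining points. Elsewhere they agree. So $\mu<\nu\leq\lambda$.

If $\mu_k=\mu_{k+1}$, then $(i,j]$ is a single run $[s^N]$, and $i,j$ are both cuts when $s$ is bad. We obtain Table \ref{T2}, or one of $\mathsf b,\mathsf c,\mathsf d,\mathsf e$ with $p=q$.

Otherwise, by the choice of $k$, no other cut lies strictly between $i$ and $j$. So each of the two runs is a single good row, or a pair of rows between consecutive cuts. If such a pair $[s,s]$ were bad, changing it to $[s{+}1,s{-}1]$ would give a special partition strictly between $\mu$ and $\lambda$. Thus both runs are good, and we obtain one of $\mathsf b,\mathsf c,\mathsf d,\mathsf e$ with $p>q$.
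\end{proof}

\begin{remark}
Conversely, every pair of special partitions in the tables is adjacent. For Table \ref{T1} this holds because the codimension is two. For Table \ref{T2}, a special partition $\kappa$ with $\mu<\kappa\leq\lambda$ differs from $\mu$ only within the run $[s^N]$, and Case 2, applied to $\kappa$ in place of $\lambda$, gives $\lambda\leq\kappa$.
\end{remark}

\section{Determining the singularities in Table \ref{T2}}\label{classical}

Let $V$ be the natural module of $\g$, and suppose that $\lambda$ arises from $\mu$ by replacing a run $[s^N]$ as in Table \ref{T2}. We treat type $A$ at the same time. There a minimal degeneration of codimension at least four replaces a run $[s^N]$ by $[s{+}1,s^{N-2},s{-}1]$ \cite{KP81}, and we may work in $\mathfrak{gl}(V)$. In the orthogonal cases $\lambda$ has an odd part. So in all cases $\overline\0$ consists of all nilpotent elements of $\g$ of Jordan type $\leq\lambda$.

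\subsection{Removing rows}
Write $V=V'\oplus V''$, where $V'$ is the sum of the irreducible $\sg$-submodules of dimension $s$, and $V''$ is the sum of the others. Let $x\in\SOe$, and let $b\neq s$ be a part of $\mu$. In the rows where $\lambda$ and $\mu$ differ, their parts are all $\leq b$ or all $\geq b$. Hence
\[
\rk x^b\leq\sum_i\max(\lambda_i-b,0)=\sum_i\max(\mu_i-b,0)=\rk e^b .
\]
By Lemma \ref{rank}, $x-e$ kills $V''$. By the same lemma for $V^*$, its image lies in $V'$. So $x=x'\oplus e|_{V''}$, with $x'$ in the Slodowy slice of the classical Lie algebra of $V'$. Comparing ranks of powers, an element of this form has type $\leq\lambda$ exactly when the type of $x'$ is dominated by the $N$ new parts of $\lambda$.

We may therefore assume that $\mu=[s^N]$. Partitions will be written with exactly $N$ parts, zeros being allowed.

\subsection{Matrix polynomials}\label{polynomials}
In the notation of \S\ref{setup} we now have $V=U$, $m=s-1$ and $\dim M=N$. Let $x\in e+\End(V)^f$. On $M$, the map $x^k$ agrees with $e^k$ up to terms of smaller weight, so $V=M\oplus xM\oplus\dots\oplus x^{s-1}M$. Hence there are unique $P_1,\dots,P_s\in\End(M)$ with
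\begin{equation}\label{relation}
x^s+x^{s-1}P_1+\dots+P_s=0\quad\text{on }M .
\end{equation}
Put
\[
L(t)=1+P_1t^{-1}+\dots+P_st^{-s},\qquad P(t)=t^sL(t),\qquad R(t)=\sum_{i\geq0}R_it^{-i}.
\]
Applying $\pi x^k$ to \eqref{relation}, for all $k\geq0$, gives $R(t)L(t)=1$.

In the orthogonal and symplectic cases, the form on $V$ gives a nondegenerate form $(u,v)_M=(e^mu,v)$ on $M$. It is symmetric if $s\not\equiv\epsilon$ and skew if $s\equiv\epsilon$. We write $*$ for adjoints.

\begin{proposition}\label{model}
The map $x\mapsto L$ is an isomorphism from $\Se$ to the space of all $L$ with $P_k^*=(-1)^kP_k$ for every $k$, this condition being omitted in type $A$. The element $x$ is nilpotent of type $\nu$ if and only if the invariant factors of $P$ are $t^{\nu_1},\dots,t^{\nu_N}$.
\end{proposition}

\begin{proof}
The $Y_i$ are coordinates on $e+\End(V)^f$. By Lemma \ref{coordinates}, so are $R_1,\dots,R_s$. Since $RL=1$, so are $P_1,\dots,P_s$. We have $(R_iu,v)_M=(x^{m+i}u,v)$. Thus the involution $x\mapsto-x^*$, whose fixed locus is $\Se$, sends $R(t)$ to $R(-t)^*$ and hence $L(t)$ to $L(-t)^*$. Finally, let $t$ act on $V$ by $x$. Then \eqref{relation} gives $V\simeq M[t]/P(t)M[t]$, which proves the last statement.
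\end{proof}

\subsection{Type $A$ and types $\mathsf g_{sp}$, $\mathsf h$, $\mathsf f^1_{sp}$}
Here $\lambda_N=s-1$. So on $\SOe$ the matrix $P$ is divisible by $t^{s-1}$, that is, $P=t^{s-1}(t+A)$. For $P$ of this form, the type of $x$ is obtained from that of $A$ by adding $s-1$ to every part. Therefore $x\mapsto A$ identifies $\SOe$ with the closure of the orbit
\[
[2,1^{N-2}]\text{ in }\mathfrak{sl}_N,\qquad [2^2,1^{N-4}]\text{ in }\mathfrak{sp}_N,\qquad [2^2,1^{N-4}]\text{ in }\so_N,\qquad [3,1^{N-3}]\text{ in }\so_N,
\]
respectively. These closures are $a_{N-1}$, $c_n^{sp}$, $d_n$ and $b_n^{sp}$.

\subsection{Type $\mathsf f^2_{sp}$}
Here $\lambda_1=s+1$. So on $\SOe$ we have $x^{s+1}=0$, and $R_i=0$ for $i\geq2$. Thus $L^{-1}=1+At^{-1}$ with $A\in\so_N$. For $L$ of this form, $t+A=t^{s+1}P^{-1}$. Inverting the Smith normal form shows that $x$ has type $\nu$ if and only if $A$ has type $[s{+}1{-}\nu_N,\dots,s{+}1{-}\nu_1]$. This operation preserves the dominance order and takes $\lambda$ to $[3,1^{N-3},0,0]$. Hence $A\in b_n^{sp}$.

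Conversely, if $A\in b_n^{sp}$, then $(1+At^{-1})^{-1}=1-At^{-1}+A^2t^{-2}$. Since $s\geq2$, this is a point of $\Se$, and it lies in $\SOe$ by the preceding paragraph. So $\SOe\simeq b_n^{sp}$.

\subsection{Type $\mathsf h_{sp}$}\label{hsp}
Choose an orthonormal basis of $M$. The greatest common divisor of the $k\times k$ minors of $P$ is the product of its $k$ smallest invariant factors. For $0<k<N$, the last $k$ parts of $\lambda$ have sum $ks-2$. So $\SOe$ is defined by the conditions
\begin{equation}\label{minors}
\det L=1,\qquad\text{every minor of $L$ has degree at most $2$ in $t^{-1}$.}
\end{equation}
The $1\times1$ minors give $L=1+At^{-1}+Bt^{-2}$, with $A$ skew and $B$ symmetric. The $2\times2$ minors give $\rk B\leq1$, so that $B=uu^T$ for a column vector $u$. Put
\[
\tilde A=\begin{pmatrix}A&u\\-u^T&0\end{pmatrix}\in\so_{N+1}.
\]
For any $A$ and $u$, the matrix $L$ is the Schur complement of the last diagonal entry of $1+\tilde At^{-1}$, and this entry is $1$. Hence the minors of $L$ are the minors of $1+\tilde At^{-1}$ that involve the last row and the last column.

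We claim that \eqref{minors} holds if and only if $\tilde A$ is nilpotent of rank at most $2$. First, $\det L=\det(1+\tilde At^{-1})$ equals $1$ exactly when $\tilde A$ is nilpotent. If $\rk\tilde A\leq2$, then all minors of $1+\tilde At^{-1}$ have degree at most $2$. Conversely, assume the degree condition in \eqref{minors}. If $u=0$, the $3\times3$ minors of $L$ give $\rk A\leq2$. If some $u_i\neq0$, then the principal minor of $\tilde A$ with indices $\{i,N+1\}$ is nonzero. Every $3\times3$ minor of $\tilde A$ that borders it is the coefficient of $t^{-3}$ in a minor of $L$, and so vanishes. Thus $\rk\tilde A=2$, and the claim follows.

The nilpotent matrices of rank at most $2$ in $\so_{N+1}$ form the closure $Y$ of the orbit $[3,1^{N-2}]$. The entries of $A$ and $uu^T$ generate the invariants of the involution $u\mapsto-u$. Hence $\SOe$ is the quotient of $Y$ by this involution.

It remains to recall that $Y$ is itself a quotient of $d_{n+1}\subset\so_{N+2}$ \cite{BK}. An element $\left(\begin{smallmatrix}\tilde A&w\\-w^T&0\end{smallmatrix}\right)$ of $d_{n+1}$ has rank at most $2$ and square zero, so $\tilde A\in Y$ and $ww^T=\tilde A^2$. Therefore $\tilde A$ embeds the quotient of $d_{n+1}$ by $w\mapsto-w$ as a closed subvariety of $Y$. Both are irreducible of dimension $2N-2$, so they are equal. We conclude that $\SOe\simeq d_{n+1}/V_4$.

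\section{Minimal special degenerations in the exceptional Lie algebras}\label{exceptional}

We take weighted Dynkin diagrams, dimensions, reductive centralizers and closure relations from \cite[\S\S13.1, 13.4]{Carter} and the graphs of \cite{FJLS17}. The Hasse diagrams show $25$ minimal special degenerations that are not minimal. In two of them $e=0$, so the slices are $g_2^{sp}$ and $f_4^{sp}$ by definition. Twenty are listed in Table \ref{T3}. The other three are
\[
(F_4(a_3),A_2)\text{ in }F_4,\qquad (D_4(a_1),A_2{+}3A_1)\text{ in }E_7,\qquad (E_8(a_7),D_4{+}A_2)\text{ in }E_8 .
\]

Number the simple roots $\alpha_i$ and the fundamental weights $\varpi_i$ as in Bourbaki. Choose $h$ dominant, and let $h_\0$ be the dominant semisimple element of an $\mathfrak{sl}_2$-triple for $\0$. On the irreducible $\g$-module of highest weight $\varpi$, the largest eigenvalue of $h_\0$ is $\varpi(h_\0)$. So on this module
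\begin{equation}\label{height}
x^{\varpi(h_\0)+1}=0\quad\text{for all }x\in\overline\0 .
\end{equation}

\begin{table}[ht]
\caption{Each diagram lists the values of $\alpha_1,\alpha_2,\dots$. The column $h_\0-h$ lists the coefficients of $\alpha_1^\vee,\alpha_2^\vee,\dots$; the Cartan matrix takes it to the difference of the two diagrams.}\label{T3}
{\footnotesize
\begin{tabular}{|c|ll|ll|l|l|c|c|}
\hline
$\g$ & $\0$ & & $\0'$ & & $h_\0-h$ & $\cg$ & $\dim\SOe$ & $\SOe$\\
\hline
$F_4$ & $F_4(a_3)$ & 0200 & $\tilde A_2$ & 0002 & 2420 & $G_2$ & 10 & $g_2^{sp}$\\
\hline
$E_6$ & $A_2$ & 020000 & $2A_1$ & 100001 & 021210 & $B_3{+}T_1$ & 10 & $b_3^{sp}$\\
 & $D_4(a_1)$ & 000200 & $A_3$ & 120001 & 001210 & $B_2{+}T_1$ & 6 & $b_2^{sp}$\\
 & $D_4(a_1)$ & 000200 & $2A_2$ & 200002 & 022420 & $G_2$ & 10 & $g_2^{sp}$\\
\hline
$E_7$ & $A_2$ & 2000000 & $2A_1$ & 0000010 & 2122100 & $B_4{+}A_1$ & 14 & $b_4^{sp}$\\
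 & $A_2{+}A_1$ & 1000010 & $(3A_1)''$ & 0000002 & 2234320 & $F_4$ & 22 & $f_4^{sp}$\\
 & $D_4(a_1)$ & 0020000 & $A_3$ & 2000010 & 0122100 & $B_3{+}A_1$ & 10 & $b_3^{sp}$\\
 & $D_4(a_1)$ & 0020000 & $2A_2$ & 0000020 & 2244200 & $G_2{+}A_1$ & 10 & $g_2^{sp}$\\
 & $D_4(a_1){+}A_1$ & 0110001 & $(A_3{+}A_1)''$ & 2000002 & 0223210 & $B_3$ & 10 & $b_3^{sp}$\\
 & $D_5(a_1)$ & 2001010 & $D_4$ & 2020000 & 0102221 & $C_3$ & 10 & $c_3^{sp}$\\
 & $E_7(a_5)$ & 0002002 & $A_5''$ & 2000022 & 0224200 & $G_2$ & 10 & $g_2^{sp}$\\
\hline
$E_8$ & $A_2$ & 00000002 & $2A_1$ & 10000000 & 01122222 & $B_6$ & 22 & $b_6^{sp}$\\
 & $2A_2$ & 20000000 & $A_2{+}2A_1$ & 00000100 & 21221000 & $B_3{+}A_1$ & 10 & $b_3^{sp}$\\
 & $D_4(a_1)$ & 00000020 & $A_3$ & 10000002 & 01122220 & $B_5$ & 18 & $b_5^{sp}$\\
 & $D_4(a_1)$ & 00000020 & $2A_2$ & 20000000 & 02244442 & $2G_2$ & 10 & $2g_2^{sp}$\\
 & $D_4(a_1){+}A_2$ & 02000000 & $A_3{+}A_2$ & 10000100 & 02121000 & $B_2{+}T_1$ & 6 & $b_2^{sp}$\\
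 & $D_5(a_1)$ & 10000102 & $D_4$ & 00000022 & 22343200 & $F_4$ & 22 & $f_4^{sp}$\\
 & $E_8(a_7)$ & 00002000 & $E_6(a_3)$ & 20000020 & 02244200 & $G_2$ & 10 & $g_2^{sp}$\\
 & $D_6(a_1)$ & 01100012 & $D_5$ & 20000022 & 02232100 & $B_3$ & 10 & $b_3^{sp}$\\
 & $E_8(b_5)$ & 00020022 & $E_6$ & 20000222 & 02242000 & $G_2$ & 10 & $g_2^{sp}$\\
\hline
\end{tabular}}
\end{table}

\subsection{Slices inside the reductive centralizer}
The next two statements hold for any degeneration in any simple Lie algebra.

\begin{proposition}\label{criterion}
If $h_\0-h$ lies in the span of the simple coroots $\alpha_i^\vee$ with $\alpha_i(h)=0$, then $\SOe\subset e+\cg$.
\end{proposition}

\begin{proof}
Let $\varpi$ be the sum of the $\varpi_i$ with $\alpha_i(h)>0$. By hypothesis $\varpi(h_\0)=\varpi(h)$; call this number $m$. In the irreducible module of highest weight $\varpi$, a highest weight vector $u$ generates an irreducible $\sg$-submodule of dimension $m+1$. For $x\in\SOe$, \eqref{height} and Lemma \ref{rank} give $(x-e)u=0$. The stabilizer of the line $\C u$ is $\bigoplus_{j\geq0}\g(j)$, and this meets $\g^f$ in $\cg$.
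\end{proof}

\begin{lemma}\label{linear}
Suppose that $\SOe=e+Z$ with $Z\subset\cg$. Then each irreducible component of $Z$ is the closure of a nilpotent $C^\circ$-orbit. For $z\in Z$ we have
\[
\dim G\cdot(e+z)=\dim\0'+\dim C\cdot z .
\]
\end{lemma}

\begin{proof}
Each $z\in Z$ is a difference of commuting nilpotent elements, hence nilpotent. The first claim follows because $Z$ is closed and $C$-stable. By transversality, $\Se\cap G\cdot(e+z)$ is smooth of dimension $\dim G\cdot(e+z)-\dim\0'$, with tangent space $\g^f\cap[\g,e+z]$ at $e+z$. As it lies in $e+\cg$, this tangent space is $\cg\cap[\g,e+z]$. That equals $[\cg,z]$, since $\ad(e+z)$ preserves $\cg$ and its Killing orthogonal.
\end{proof}

\begin{proposition}\label{twenty}
The slices in Table \ref{T3} are as listed.
\end{proposition}

\begin{proof}
In every row, $h_\0-h$ has a zero wherever the diagram of $\0'$ is nonzero. So $\SOe=e+Z$, and each component of $Z$ is a nilpotent orbit closure in $\cg$ of the listed dimension.

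In four rows $\cg$ has a factor $A_1$. If $Z$ projected nontrivially to it, then $Z$ would contain the nilpotent cone of this factor. By Lemma \ref{linear}, there would be an orbit of dimension $\dim\0'+2$ strictly between $\0'$ and $\0$. This dimension is $54$ or $86$ in $E_7$, and $148$ in $E_8$. The only such orbits are $(3A_1)''$, $(A_3{+}A_1)''$ and $A_3$. These are special, a contradiction.

So $Z$ lies in the sum of the non-simply-laced factors of $\cg$. When there is just one such factor, its minimal special orbit is its only nilpotent orbit of the listed dimension. In $2G_2$, the nilpotent orbits of dimension $10$ are the minimal special orbits of the two factors, since the nonzero nilpotent orbits of $G_2$ have dimension at least $6$. Both occur in $Z$, because $C$ interchanges the factors \cite{FJLS17}.
\end{proof}

\subsection{The degeneration $(D_4(a_1),A_2{+}3A_1)$ in $E_7$}

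\begin{proposition}\label{E7prop}
This slice is isomorphic to $g_2^{sp}$.
\end{proposition}

\begin{proof}
The diagrams of $\0$ and $\0'$ are $0020000$ and $0200000$, the slice has dimension $10$, and $\cg$ has type $G_2$. We apply \S\ref{setup} to the $56$-dimensional module $V$, of highest weight $\varpi_7$. Here $m=\varpi_7(h)=3$ and $\varpi_7(h_\0)=4$. All weights of $h$ on $\g$ are even, and $\g(0)\simeq\mathfrak{gl}_7$ acts faithfully on the $7$-dimensional space $V(3)\subset U$.

Consider the map $\g\to\End(U)$ that takes the block from $U$ to $U$. Its kernel is an $\sg$-submodule with even weights and no nonzero vector of weight $0$. So the map is injective. Hence, for $y\in\g^f$, the component $y_{2i}$ is a linear function of $Y_i$ when $i\leq3$, and vanishes when $i>3$.

On $\SOe$ we have $x^5=0$ by \eqref{height}, so $R_2=R_3=R_4=0$. By Lemma \ref{coordinates} and induction, $y_2$, $y_4$ and $y_6$ are polynomial functions of $y_0$ there. Thus $x\mapsto y_0$ is a closed embedding of $\SOe$ in $\cg$. The image is a $C$-stable cone of pure dimension $10$. A non-nilpotent orbit of $G_2$ has dimension at least $10$, and the cone over it has dimension at least $11$. So the image consists of nilpotent elements, and it equals $g_2^{sp}$.
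\end{proof}

\subsection{The degeneration $(E_8(a_7),D_4{+}A_2)$ in $E_8$}\label{E8}

\begin{proposition}\label{E8prop}
This slice is isomorphic to $d_4/\SG_4$.
\end{proposition}

\begin{proof}
Write $e=e_1+z$, where $e_1$ and $z$ are regular nilpotent in the two simple factors of a Levi subalgebra of type $D_4+A_2$. Choose an $\mathfrak{sl}_2$-triple in each factor, and use their sum for $e$. Let $\sg_1$ be the span of the first triple. Its centralizer $\cg_1$ has type $F_4$ and contains the second triple.

We first find $\mathcal S_{\0,e_1}$. The subalgebra $\sg_1$ is principal in a subalgebra $\mathfrak k\subset\so_8$ of type $G_2$, and $\mathfrak k=\sg_1\oplus U$ with $U$ irreducible of dimension $11$. The subalgebra generated by $U$ is an ideal of $\mathfrak k$, so it is $\mathfrak k$. The highest root of $E_8$ takes the value $10$ on $h_\0$. Hence, for $x\in\mathcal S_{\0,e_1}$, \eqref{height} and Lemma \ref{rank} in the adjoint module show that $x-e_1$ centralizes $U$. It therefore centralizes $\sg_1$. Thus $\mathcal S_{\0,e_1}=e_1+Z$ with $Z\subset\cg_1$, and $\dim Z=208-168=40$. By Lemma \ref{linear}, $Z$ is the closure of $F_4(a_3)$, the only nilpotent orbit of this dimension in $F_4$.

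By the same lemma, the orbit of $z\in Z$ has dimension $198-168=30$, so its type is $A_2$ or $\tilde A_2$. The reductive centralizer of $\tilde A_2$ has type $G_2$ and cannot lie in $\cg$, which has type $A_2$. So $z$ has type $A_2$. Let $X\subset\cg_1$ be the slice of $Z$ at $z$. By Theorem \ref{known}(c), $X\simeq d_4/\SG_4$.

Now $e_1+X\subset\SOe$, and both have dimension $10$. The variety $X$ is normal, and the action maps
\[
F_4\times X\to Z,\qquad G\times(e_1+Z)\to\overline\0,\qquad G\times\SOe\to\overline\0
\]
are smooth. It follows in turn that $Z$ is normal at $z$, that $\overline\0$ is normal at $e$, and that $\SOe$ is normal at $e$. Since all components of $\SOe$ pass through $e$, there is only one. Hence $\SOe=e_1+X$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Slices of dimension two are covered by Theorem \ref{known}(a), so let $\dim\SOe\geq4$. In the classical types, Proposition \ref{covers} and \S\ref{classical} show that the slice is $a_{N-1}$ or appears in Table \ref{T2}. In the exceptional types, minimal degenerations are covered by Theorem \ref{known}(b). Each remaining degeneration has $e=0$, or is covered by Theorem \ref{known}(c) or by one of Propositions \ref{twenty}, \ref{E7prop} and \ref{E8prop}. In every case the components are isomorphic to one another and have the stated form. \qed

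\begin{thebibliography}{FJLS23}

\bibitem[AEM]{AEM}
T.~Arakawa, J.~van Ekeren and A.~Moreau.
\newblock Singularities of nilpotent Slodowy slices and collapsing levels of $W$-algebras.
\newblock arXiv:2102.13462.

\bibitem[Bry73]{Brylawski}
T.~Brylawski.
\newblock The lattice of integer partitions.
\newblock {\em Discrete Math.}, 6:201--219, 1973.

\bibitem[BK94]{BK}
R.~Brylinski and B.~Kostant.
\newblock Nilpotent orbits, normality, and Hamiltonian group actions.
\newblock {\em J. Amer. Math. Soc.}, 7:269--298, 1994.

\bibitem[Car93]{Carter}
R.~W. Carter.
\newblock {\em Finite groups of Lie type}.
\newblock Wiley, Chichester, 1993.

\bibitem[CM93]{CM}
D.~H. Collingwood and W.~M. McGovern.
\newblock {\em Nilpotent orbits in semisimple Lie algebras}.
\newblock Van Nostrand Reinhold, New York, 1993.

\bibitem[DKV]{DKV}
A.~De~Sole, V.~G. Kac and D.~Valeri.
\newblock A Lax type operator for quantum finite $W$-algebras.
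\newblock arXiv:1707.03669.

\bibitem[FJLS17]{FJLS17}
B.~Fu, D.~Juteau, P.~Levy and E.~Sommers.
\newblock Generic singularities of nilpotent orbit closures.
\newblock {\em Adv. Math.}, 305:1--77, 2017.

\bibitem[FJLS23]{FJLS23}
B.~Fu, D.~Juteau, P.~Levy and E.~Sommers.
\newblock Local geometry of special pieces of nilpotent orbits.
\newblock arXiv:2308.07398.

\bibitem[Hen]{Henderson}
A.~Henderson.
\newblock Singularities of nilpotent orbit closures.
\newblock arXiv:1408.3888.

\bibitem[JLS]{JLS}
D.~Juteau, P.~Levy and E.~Sommers.
\newblock Minimal special degenerations and duality.
\newblock arXiv:2310.00521.

\bibitem[KP81]{KP81}
H.~Kraft and C.~Procesi.
\newblock Minimal singularities in $\mathrm{GL}_n$.
\newblock {\em Invent. Math.}, 62:503--515, 1981.

\bibitem[KP82]{KP82}
H.~Kraft and C.~Procesi.
\newblock On the geometry of conjugacy classes in classical groups.
\newblock {\em Comment. Math. Helv.}, 57:539--602, 1982.

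\bibitem[LT11]{LT}
R.~Lawther and D.~M. Testerman.
\newblock Centres of centralizers of unipotent elements in simple algebraic groups.
\newblock {\em Mem. Amer. Math. Soc.}, 210(988), 2011.

\bibitem[Li19]{Li}
Y.~Li.
\newblock Quiver varieties and symmetric pairs.
\newblock {\em Represent. Theory}, 23:1--56, 2019.

\bibitem[LWW]{LWW}
K.~Lu, W.~Wang and A.~Weekes.
\newblock Shifted twisted Yangians and affine Grassmannian islices.
\newblock arXiv:2510.10652.

\bibitem[Lus22]{Lusztig}
G.~Lusztig.
\newblock Adjacency for special representations of a Weyl group.
\newblock {\em Bull. Inst. Math. Acad. Sin. (N.S.)}, 17:125--141, 2022.

\bibitem[MV22]{MV}
I.~Mirkovi\'c and M.~Vybornov.
\newblock Comparison of quiver varieties, loop Grassmannians and nilpotent cones in type $A$.
\newblock {\em Adv. Math.}, 407, 2022.

\bibitem[Slo80]{Slodowy}
P.~Slodowy.
\newblock {\em Simple singularities and simple algebraic groups}.
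\newblock Lecture Notes in Mathematics 815, Springer, Berlin, 1980.

\end{thebibliography}

\end{document}
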